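\documentclass[11pt]{amsart}
\usepackage{amssymb}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sn}{sn}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{ram}{Remark}
\newtheorem{exa}{Example}
\newcommand{\RR}{{\bf R}}
\newcommand{\tc}{{\mathcal C}_{\rm tot}}
\newcommand{\SG}{{\mathcal S}_\Gamma}
\newcommand{\chull}{{\mathcal H}_{\rm cvx}}
\newcommand{\Acal}{{\mathcal A}}
\newcommand{\Acalh}{\widehat{\mathcal A}}
\newcommand{\Ah}{\widehat A}

\begin{document}

\title[A Direct Proof of the Area-Density Estimate]
{A Direct Proof of the Area-Density Estimate for Soap Film-Like
Surfaces Spanning Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gulliver and Yamada proved that if $\Sigma$ is strongly stationary with
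respect to a graph $\Gamma$ in a strongly convex manifold of non-positive
curvature, then $2\pi$ times the area density of $\Sigma$ is at most the
total curvature of $\Gamma$. We derive this from two short computations
with one smooth function, the first on $\Sigma$ and the second along the
edges of $\Gamma$. No comparison cone, monotonicity formula, Gauss-Bonnet
formula or approximation of $\Gamma$ is needed. The same computations give
the correction term for ambient curvature and the case of equality. When
the curvature has a positive upper bound $\kappa^2$, they apply within
distance $\pi/(2\kappa)$ of the point considered. An example shows that the
estimate can fail beyond that distance.
\end{abstract}

\maketitle

\section{Introduction}

A recurring aim in the study of the Plateau problem is to control the
singularities of a minimal surface by the shape of its boundary. Ekholm,
White and Wienholtz \cite{EWW} showed that the total curvature of a Jordan
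curve in $\RR^n$ bounds the density of the minimal surfaces which it spans,
and Choe and Gulliver \cite{CG} carried this over to Riemannian manifolds.
Soap films also form on wire frames with junctions. Gulliver and Yamada
\cite{GY} found a notion of total curvature for such frames which gives the
same bound. In this paper we give a simpler proof of their theorem.

The setting is that of \cite{GY}. A {\em graph} $\Gamma$ in a Riemannian
manifold $M^n$ consists of finitely many arcs, which are $C^2$ inside and
$C^1$ up to their ends, and which meet at vertices of valence at least two.
If $T_1,\dots,T_d$ are the unit tangents pointing into the arcs at a vertex
$q$, put
\[
{\rm tc}(q):=\max_{e\in T_qM,\ |e|=1}\
\sum_{\ell=1}^d\arcsin\langle e,T_\ell\rangle .
\]
Each summand is $\pi/2$ minus the angle between $e$ and $T_\ell$. The sum
is odd in $e$, so ${\rm tc}(q)\ge0$. With $\vec k$ denoting the curvature
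vector of the arcs, the {\em total curvature} of $\Gamma$ is
\[
\tc(\Gamma):=\int_\Gamma|\vec k|\,ds+\sum_q{\rm tc}(q),
\]
which we may assume to be finite.

A surface $\Sigma$ of class $\SG$ is a compact union of the closures of
finitely many {\em faces}. A face is an embedded open $C^2$ surface which is
$C^1$ up to its piecewise $C^1$ boundary, and $\Gamma$ is required to lie in
the union of these boundaries. Such a surface has at each point an
{\em area density}
\[
\Theta_\Sigma(p):=\lim_{t\to0}\frac{\Area(\Sigma\cap B_t(p))}{\pi t^2}.
\]
It is {\em strongly stationary} with respect to $\Gamma$ if there is a
measurable field $\nu$ normal to $\Gamma$, with $|\nu|\le1$, such that
\begin{equation}\label{stat}
\int_\Sigma\Div_\Sigma X\,dA=\int_\Gamma\langle X,\nu\rangle\,ds
\end{equation}
for every smooth vector field $X$. This is equivalent to the variational
definition in \cite{GY}; see \cite[\S7]{EWW}. We write $C_p(\Gamma)$ for the
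union of the geodesic segments from $p$ to $\Gamma$. In Euclidean space the
theorem reads as follows.

\medskip
\noindent{\bf Area-Density Estimate:} {\it If $\Sigma\in\SG$ is strongly
stationary with respect to $\Gamma\subset\RR^n$, then at every point
$p\in\Sigma$,
\[
2\pi\Theta_\Sigma(p)\le\tc(\Gamma).
\]
Equality is possible only if $\Sigma=C_p(\Gamma)$ and the faces of $\Sigma$
are planar.}
\medskip

To describe the proof, put $p$ at the origin and let
\[
R:=\sqrt{|x|^2+h^2},\qquad h>0,
\]
be the distance to the point of $\RR^{n+1}$ at height $h$ above $p$. Let
$x^\perp$ be the component of $x$ normal to $\Gamma$. The estimate is the
combination of two inequalities, Theorems \ref{surf} and \ref{edge} below:
\[
2\pi\Theta_\Sigma(p)\ \le\ \lim_{h\to0}\int_\Gamma\frac{|x^\perp|}{R^2}\,ds
\ \le\ \tc(\Gamma).
\]
The first comes from putting $X=x/R^2$ in \eqref{stat}. The second comes
from differentiating $\arcsin(dR/ds)$ along each edge. Because $h>0$,
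nothing is singular: not at $p$, not where $\Gamma$ points towards $p$, and
not when $\Gamma$ passes through $p$.

The earlier proofs known to us all pass through the density of the cone
$C_p(\Gamma)$. The comparison of $\Sigma$ with this cone goes back to Gromov
\cite[8.2.A]{Gr}; in \cite{EWW} and \cite{W} it is obtained from an extended
monotonicity formula. For a closed curve, the density of the cone is then
bounded in \cite{EWW} either by the Gauss-Bonnet formula or by the
integral-geometric formulas of Crofton and Milnor. Reshetnyak \cite{Re} gave
an elementary estimate of the same visual angle for curves in CAT(0) spaces.
For graphs, \cite{GY} and its sequel \cite{GPPS} apply the Gauss-Bonnet
formula along an Euler circuit of the doubled graph. In a curved manifold
they also follow \cite{CG} in giving the cone a second metric of constant
curvature, and in comparing geodesic curvatures in the two metrics. Radial
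tangencies of $\Gamma$ are removed in \cite{GY} by approximation.

Our two inequalities are smoothed forms of the two steps of that scheme, and
the devices behind them are not new. Raising the vertex into $\RR^{n+1}$ is
an observation of Ghomi, used in \cite[\S1]{EWW} to make the cone smooth.
Radial test fields are the usual source of monotonicity formulas
\cite[\S17]{Si}, and it is classical to differentiate the angle between a
curve and its radius vector. The simplification lies in using the raised
distance in both steps. The cone then never has to be constructed, the edges
can be treated one at a time, and both computations carry over to variable
curvature.

Section \ref{regsec} recovers the regularity theorems of \cite{GY}. Let Y be
the cone formed by three half-planes meeting at $120^\circ$, and let T be
the cone over the edges of a regular tetrahedron. Their densities are
$C_Y=3/2$ and $C_T=\frac3\pi\arccos(-\frac13)\approx1.8245$. (The number
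printed for $C_T$ in the arXiv version of \cite{GY} is $2\pi$ times this
one; compare \cite{GPPS}.) The bound $\tc(\Gamma)\le2\pi C_Y$ excludes
interior singularities, and for soap films in $\RR^3$ the bound
$\tc(\Gamma)\le2\pi C_T$ excludes T-singularities, except when $\Sigma$ is
itself a piece of the corresponding cone.

In Section \ref{curvsec} the ambient space is a strongly convex manifold
with sectional curvatures $K_M$. Let $\Acal(\Gamma)$ be the least area of a
cone over $\Gamma$ with vertex in the convex hull of $\Gamma$, and let
$\Acalh(\Gamma)$ be the greatest spherical area of such a cone; see
subsection \ref{areas}.

\medskip
\noindent{\bf Area-Density Estimate} (variable curvature){\bf :} {\it Let
$\Sigma\in\SG$ be strongly stationary, and let $p\in\Sigma$. If
$K_M\le-\kappa^2\le0$, then
\[
2\pi\Theta_\Sigma(p)\le\tc(\Gamma)-\kappa^2\Acal(\Gamma).
\]
If $K_M\le\kappa^2$ and $\Sigma$ lies in the open ball of radius
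$\pi/(2\kappa)$ about $p$, then
\[
2\pi\Theta_\Sigma(p)\le\tc(\Gamma)+\kappa^2\Acalh(\Gamma).
\]}

The last inequality is stated in \cite{GY} with no condition on the radius.
The proof given there needs one, and so does the result:
Example \ref{hemi} shows that $\pi/(2\kappa)$ cannot be replaced by a larger
number.

\section{Density of Strongly Stationary Surfaces}

Until Section \ref{curvsec} we work in $\RR^n$, with $p=0$ and
$R^2=|x|^2+h^2$. On a face of $\Sigma$, we write $x=x^\top+x^N$ for the
splitting into tangential and normal parts.

\begin{thm}\label{surf}
If $\Sigma\in\SG$ is strongly stationary, then
\[
2\pi\Theta_\Sigma(p)\le\lim_{h\to0}\int_\Gamma\frac{|x^\perp|}{R^2}\,ds .
\]
Equality implies that $x^N=0$ on every face, and that
$\langle x,\nu\rangle=|x^\perp|$ almost everywhere on $\Gamma$.
\end{thm}

\begin{proof}
The field $x/R^2$ is smooth, and
\[
\Div_\Sigma\frac{x}{R^2}=\frac2{R^2}-\frac{2|x^\top|^2}{R^4}
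=\frac{2h^2}{R^4}+\frac{2|x^N|^2}{R^4}.
\]
Hence \eqref{stat} may be written
\begin{equation}\label{ident}
\int_\Gamma\frac{|x^\perp|}{R^2}\,ds=\int_\Sigma\frac{2h^2}{R^4}\,dA
+\int_\Sigma\frac{2|x^N|^2}{R^4}\,dA
+\int_\Gamma\frac{|x^\perp|-\langle x,\nu\rangle}{R^2}\,ds .
\end{equation}
The last two integrands are non-negative, and do not decrease as
$h\downarrow0$. It remains to see that the first term on the right tends to
$2\pi\Theta_\Sigma(p)$. We have
$2h^2/R^4=h^{-2}\int_{|x|/h}^\infty8t(1+t^2)^{-3}\,dt$, so Fubini's theorem
and dominated convergence give
\begin{equation}\label{kernel}
\int_\Sigma\frac{2h^2}{R^4}\,dA=\int_0^\infty
\frac{\Area(\Sigma\cap B_{ht}(p))}{(ht)^2}\,\frac{8t^3\,dt}{(1+t^2)^3}
\ \longrightarrow\ 2\pi\Theta_\Sigma(p),
\end{equation}
since $\int_0^\infty8t^3(1+t^2)^{-3}\,dt=2$.
\end{proof}

\section{Total Curvature of the Boundary Graph}

\begin{thm}\label{edge}
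For every graph $\Gamma\subset\RR^n$,
\[
\lim_{h\to0}\int_\Gamma\frac{|x^\perp|}{R^2}\,ds\le\tc(\Gamma).
\]
\end{thm}

\begin{proof}
Parametrize an edge by arclength, with unit tangent $T$, and put
\[
u=\langle x,T\rangle,\qquad
w=\sqrt{R^2-u^2}=\sqrt{|x^\perp|^2+h^2},\qquad
\theta=\arcsin\frac uR .
\]
Then $u'=1+\langle x^\perp,\vec k\rangle$ and $RR'=u$. Since
$w>|x^\perp|$,
\begin{equation}\label{angle}
\theta'=\frac1w\Big(u'-\frac{u^2}{R^2}\Big)
=\frac{w}{R^2}+\frac{\langle x^\perp,\vec k\rangle}{w}
\ \ge\ \frac{|x^\perp|}{R^2}-|\vec k| .
\end{equation}
Integrate, and add over the edges. The inward tangent $T_\ell$ equals $T$ at
the start of an edge and $-T$ at its end, so
\[
\int_\Gamma\frac{|x^\perp|}{R^2}\,ds\le\int_\Gamma|\vec k|\,ds
+\sum_q\sum_\ell\arcsin\Big\langle-\frac{q}{R(q)},\,T_\ell\Big\rangle .
\]
As $h\to0$, the vector $-q/R(q)$ tends to a unit vector, unless $q=p$, in
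which case it is zero. Either way, the inner sum has a limit which is at
most ${\rm tc}(q)$.
\end{proof}

Theorems \ref{surf} and \ref{edge} together give:

\begin{cor}\label{main}
If $\Sigma\in\SG$ is strongly stationary, then
$2\pi\Theta_\Sigma(p)\le\tc(\Gamma)$ for every $p\in\Sigma$.
\end{cor}

\begin{ram}
The limit in the two theorems is the length of the radial projection of
$\Gamma$, so Theorem \ref{surf} contains the cone comparison of \cite{GY}.
Of $\Sigma$ we have used only \eqref{stat} and the existence of the density.
Corollary \ref{main} therefore holds for compactly supported varifolds with
these two properties.
\end{ram}

\section{Equality and Regularity}\label{regsec}

\begin{prop}\label{equal}
If equality holds in Theorem \ref{surf}, and in particular if
$2\pi\Theta_\Sigma(p)=\tc(\Gamma)$, then $\Sigma=C_p(\Gamma)$ and its faces
are planar.
\end{prop}

\begin{proof}
The field $x$ is tangent to each face, so the second fundamental form
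satisfies ${\rm II}(v,x)=(\nabla_vx)^N=v^N=0$ for all tangent vectors $v$.
The faces are minimal by \eqref{stat} and have dimension two. Hence
${\rm II}=0$.

Next let $\psi\ge0$ be smooth, with compact support not containing $p$. Let
$\phi(x)$ be the integral of $\psi$ along the segment from $p$ to $x$. Since
$x^N=0$, we have $\Div_\Sigma(x/|x|^2)=0$, and therefore
$\Div_\Sigma(\phi\,x/|x|^2)=\psi/|x|$. As
$\langle x,\nu\rangle=|x^\perp|$, equation \eqref{stat} becomes
\[
\int_\Sigma\frac{\psi}{|x|}\,dA=\int_\Gamma\frac{\phi\,|x^\perp|}{|x|^2}\,ds .
\]
Comparing the functions $\psi$ for which the two sides vanish, we see that
$\Sigma$ is the closure of the union of the segments from $p$ to those
points of $\Gamma$ where $x^\perp\ne0$. Thus $\Sigma$ lies in $C_p(\Gamma)$
and is star-shaped about $p$. It also contains $\Gamma$, so it equals
$C_p(\Gamma)$.
\end{proof}

The next two theorems follow from the estimate as they do in \cite{EWW} and
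\cite{GY}; we include the deductions for completeness. They use three
standard facts about a point $p\in\Sigma\setminus\Gamma$.
\begin{enumerate}
\item[(a)] A tangent cone at $p$ is a stationary cone over a finite geodesic
net with integer multiplicities (\cite{AA}; see \cite[Note 4.2]{EWW}).
\item[(b)] The density of a stationary cone is greatest at its vertex. If
the same density occurs at another point, the cone is invariant under
translations in the direction of that point \cite{Si}.
\item[(c)] If $\Theta_\Sigma(p)=1$, then $\Sigma$ is a smooth embedded
surface near $p$ \cite{Al}.
\end{enumerate}

\begin{thm}\label{noY}
Let $\Sigma\in\SG$ be strongly stationary in $\RR^n$, with
$\tc(\Gamma)\le3\pi$. Then either $\Sigma\setminus\Gamma$ is a smooth
embedded surface, or $\Sigma$ is contained in a copy of {\rm Y}.
\end{thm}

\begin{proof}
Let $p\in\Sigma\setminus\Gamma$, so that $\Theta_\Sigma(p)\le3/2$, and
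consider the net in (a). Suppose first that it has no point where three or
more arcs meet, counted with multiplicity. Then it is a union of great
circles, of total length at most $3\pi$. It is therefore a single great
circle, and (c) applies.

If there is such a point, the tangent cone has density at least $3/2$
there. By (b), $\Theta_\Sigma(p)=3/2$, and the tangent cone is the product
of a line with three balanced rays, that is, a copy of Y. Now equality holds
in Corollary \ref{main}. By Proposition \ref{equal}, $\Sigma$ is a cone with
vertex $p$, and so it lies in its tangent cone.
\end{proof}

Soap films are modeled by Almgren's $({\bf M},\varepsilon,\delta)$-minimal
sets \cite{Alm}. Taylor \cite{T} proved that the tangent cone to such a set
in $\RR^3$, at any point off $\Gamma$, is a plane, a Y or a T.

\begin{thm}\label{noT}
Let $\Sigma\in\SG$ be strongly stationary and
$({\bf M},\varepsilon,\delta)$-minimal in $\RR^3$, with
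$\tc(\Gamma)\le2\pi C_T$. Then either every singular point of
$\Sigma\setminus\Gamma$ has tangent cone {\rm Y}, or $\Sigma$ is contained
in a copy of {\rm T}.
\end{thm}

\begin{proof}
By Taylor's theorem and (c), any other singular point has tangent cone T.
At such a point equality holds in Corollary \ref{main}, and
Proposition \ref{equal} applies.
\end{proof}

\section{Curved Ambient Spaces}\label{curvsec}

Let $M$ be {\em strongly convex}: two points are joined by exactly one
minimizing geodesic, which varies smoothly with them. Completeness is not
assumed. Suppose that $K_M\le K$, where the constant $K$ may have either
sign. Let $\Sigma\in\SG$ be strongly stationary, fix $p\in\Sigma$, and put
$\rho=\dist(p,\cdot)$. {\em If $K>0$, we assume that $\rho<\pi/(2\sqrt K)$
on $\Sigma$}, except in subsection \ref{sharp}.

\subsection{The estimate for an upper curvature bound}

Let $\sn$ be the solution of $\sn''+K\sn=0$ with $\sn(0)=0$ and
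$\sn'(0)=1$. The role of the position vector is taken by the smooth field
$Z$, where
\[
Z:=\sn(\rho)\nabla\rho,\qquad c:=\sn'(\rho),\qquad R:=\sqrt{|Z|^2+h^2}.
\]
Note that $c>0$ on $\Sigma$, that $c^2+K|Z|^2=1$, and that $R\nabla R=cZ$.
The Hessian comparison theorem \cite[Ch.~I]{SY} states that
$\nabla^2\rho\ge(c/\sn\rho)(g-d\rho^2)$. Equivalently, the symmetric tensor
\begin{equation}\label{hess}
P:=\nabla Z-c\,{\rm Id}
\end{equation}
is positive semidefinite. Finally, set
\begin{equation}\label{ahat}
\Ah_p:=\int_\Gamma\frac{|Z^\perp|}{1+c}\,ds .
\end{equation}

\begin{thm}\label{curved}
With these hypotheses,
\[
2\pi\Theta_\Sigma(p)\le\tc(\Gamma)+K\Ah_p .
\]
Equality is possible only if $\Sigma=C_p(\Gamma)$ and its faces are totally
geodesic, with Gauss curvature $K$.
\end{thm}

\begin{proof}
On $\Sigma$ we now have
\begin{equation}\label{divZ}
\Div_\Sigma\frac{Z}{R^2}
=\frac{2ch^2}{R^4}+\frac{2c|Z^N|^2}{R^4}+\frac{\tr_\Sigma P}{R^2},
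\end{equation}
and the last two terms are non-negative. The ratio of $2ch^2/R^4$ to
$2h^2/(\rho^2+h^2)^2$ tends to $1$ as $\rho\to0$, uniformly in $h$, and both
functions are $O(h^2)$ away from $p$. By \eqref{kernel}, the integral of the
first term therefore tends to $2\pi\Theta_\Sigma(p)$. Just as in
\eqref{ident}, we obtain
\begin{equation}\label{one}
2\pi\Theta_\Sigma(p)\le\lim_{h\to0}\int_\Gamma\frac{|Z^\perp|}{R^2}\,ds,
\end{equation}
with equality only if $Z^N=0$ and $\tr_\Sigma P=0$ on the faces, and
$\langle Z,\nu\rangle=|Z^\perp|$ almost everywhere on $\Gamma$.

Along an edge, define $u$, $w$ and $\theta$ as in Theorem \ref{edge}, with
$Z$ in place of $x$. Then $u'\ge c+\langle Z^\perp,\vec k\rangle$ and
$RR'=cu$, so that \eqref{angle} becomes
\[
\theta'=\frac1w\Big(u'-\frac{cu^2}{R^2}\Big)
\ge\frac{cw}{R^2}+\frac{\langle Z^\perp,\vec k\rangle}{w}
\ge\frac{c|Z^\perp|}{R^2}-|\vec k| .
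\]
At a vertex, $-Z/R$ again tends to a unit vector or vanishes. Hence
\begin{equation}\label{two}
\lim_{h\to0}\int_\Gamma\frac{c|Z^\perp|}{R^2}\,ds\le\tc(\Gamma).
\end{equation}
Since $1-c=K|Z|^2/(1+c)$, the integrals in \eqref{one} and \eqref{two}
differ by
\[
K\int_\Gamma\frac{|Z|^2}{R^2}\,\frac{|Z^\perp|}{1+c}\,ds
\ \longrightarrow\ K\Ah_p .
\]
This proves the inequality.

Suppose that equality holds. Since $P\ge0$ and $\tr_\Sigma P=0$, we have
$\nabla_vZ=cv$ for every $v$ tangent to a face. Also
$\Div_\Sigma(Z/|Z|^2)=0$, by \eqref{divZ} with $h=0$. The proof of
Proposition \ref{equal} now applies with $Z$ in place of $x$. It shows that
the faces are totally geodesic and that $\Sigma=C_p(\Gamma)$. Lastly,
differentiate $\nabla_vZ=cv$ along a face and use $\nabla c=-KZ$. This gives
\[
{\rm Rm}(v,v')Z=K\big(\langle v',Z\rangle v-\langle v,Z\rangle v'\big)
\]
for tangent vectors $v,v'$, so the Gauss curvature is $K$.
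\end{proof}

\subsection{Cone areas and the convex hull}\label{areas}

It remains to express Theorem \ref{curved} in the terms used in \cite{GY}.
There $\widehat C_p(\Gamma)$ denotes the cone $C_p(\Gamma)$ with the metric
of constant curvature $K$ which preserves $\rho$ and the arclength of
$\Gamma$. The convex hull $\chull(\Gamma)$ is the smallest closed convex set
containing $\Gamma$, and
\[
\Acal(\Gamma):=\inf_{q\in\chull(\Gamma)}\Area(C_q(\Gamma)),\qquad
\Acalh(\Gamma):=\sup_{q\in\chull(\Gamma)}\Area(\widehat C_q(\Gamma)).
\]
Two standard facts are needed, both of which are also used in \cite{GY}. We
supply proofs.

\begin{lem}\label{area}
$\Area(C_p(\Gamma))\le\Ah_p=\Area(\widehat C_p(\Gamma))$.
\end{lem}

\begin{proof}
Away from $p$, write an edge as $\exp_p(r(s)\xi(s))$ with $|\xi|=1$. The
cone over it is swept out by $\exp_p(t\xi(s))$, $0\le t\le r(s)$. Its area
element is $|J|\,dt\,ds$, where $J=\partial/\partial s$ is a Jacobi field
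normal to the ray. At $t=r$ we have $|J|=\sqrt{1-r'^2}=|Z^\perp|/|Z|$. By
Hessian comparison, $|J|/\sn(t)$ is non-decreasing in $t$. Hence
\[
\int_0^r|J|\,dt\le\frac{|Z^\perp|}{|Z|^2}\int_0^r\sn(t)\,dt
=\frac{|Z^\perp|}{1+c},
\]
where $Z$ and $c$ are evaluated on the edge. In the metric of
$\widehat C_p(\Gamma)$ the ratio $|J|/\sn(t)$ is constant, and equality
holds.
\end{proof}

\begin{lem}\label{hull}
$\Sigma\subset\chull(\Gamma)$.
\end{lem}

\begin{proof}
The manifold $M$ is a CAT($K$) space \cite[II.4.9]{BH}. Let $B=M$ if
$K\le0$. Otherwise let $B\supset\Sigma$ be an open ball about $p$ of radius
less than $\pi/(2\sqrt K)$. Then $B$ is convex, and there is a convex
function $\Phi$ on $B\times B$ which lies between two positive multiples of
a power of the distance. For $K\le0$ it is the distance itself, and for
$K>0$ it is Kendall's function \cite{Ke}, \cite{Yo}. The function
$f(x)=\inf\{\Phi(x,y):y\in B\cap\chull(\Gamma)\}$ is convex on $B$, and it
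vanishes exactly on $B\cap\chull(\Gamma)$.

Suppose that $f(x_0)>0$ for some $x_0\in\Sigma$. The function
$f_0=\int_0^\rho\sn$ has gradient $Z$, so its Hessian is positive definite
on $B$, by \eqref{hess}. A theorem of Greene and Wu \cite{GW} says that the
sum of a convex function and such a function is a uniform limit of smooth
functions with positive definite Hessian. Applying it to $f+\eta f_0$ with
$\eta>0$ small, we find a smooth $F$ with $\nabla^2F>0$ and
$F(x_0)>\max_\Gamma F$. Choose a smooth non-decreasing $\chi\ge0$ with
$\chi(\max_\Gamma F)=0<\chi(F(x_0))$. The field $\chi(F)\nabla F$ vanishes
on $\Gamma$. Its divergence on $\Sigma$ is non-negative, and is positive
near $x_0$. This contradicts \eqref{stat}.
\end{proof}

Theorem \ref{curved} and the two lemmas give at once:

\begin{cor}\label{curvcor}
If $K=-\kappa^2\le0$, then
$2\pi\Theta_\Sigma(p)\le\tc(\Gamma)-\kappa^2\Acal(\Gamma)$. If
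$K=\kappa^2>0$, then
$2\pi\Theta_\Sigma(p)\le\tc(\Gamma)+\kappa^2\Acalh(\Gamma)$. In either case
equality has the consequences stated in Theorem \ref{curved}.
\end{cor}

\begin{thm}\label{curvreg}
Theorems \ref{noY} and \ref{noT} hold in $M$, with $\tc(\Gamma)$ replaced by
$\tc(\Gamma)-\kappa^2\Acal(\Gamma)$ if $K=-\kappa^2\le0$, and by
$\tc(\Gamma)+\kappa^2\Acalh(\Gamma)$ if $K=\kappa^2>0$ and
${\rm diam}\,\Sigma<\pi/(2\kappa)$. The exceptional surfaces are images
under $\exp_p$ of subsets of {\rm Y} or {\rm T}, and their faces are totally
geodesic with Gauss curvature $K$.
\end{thm}

\begin{proof}
Facts (a)--(c) and Taylor's list of tangent cones hold in a Riemannian
manifold, with the tangent cones lying in $T_pM$. Repeat the two proofs,
using Corollary \ref{curvcor} in place of Corollary \ref{main} and
Proposition \ref{equal}.
\end{proof}

\subsection{Sharpness of the radius in positive curvature}\label{sharp}

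When $K=\kappa^2>0$, our proof uses the sign of $c=\cos\kappa\rho$. So do
the proofs in \cite[\S6.2]{GY} and \cite[\S4]{GPPS}. On a minimal surface in
the round sphere, their test function $\log\tan(\kappa\rho/2)$ has Laplacian
$2c|Z^N|^2/|Z|^4$, which can be negative where $\rho>\pi/(2\kappa)$. The
following example shows that the estimate itself, Corollary 7 of \cite{GY},
is false without a restriction on the radius.

\begin{exa}\label{hemi}
Fix $N\ge17$, let $e_0,\dots,e_N$ be the standard basis of $\RR^{N+1}$, and
let $M$ be the open hemisphere $\{x_1+\dots+x_N>0\}$ of $S^N$. It is
strongly convex, with $\kappa=1$. For $1\le i\le N$ and $0<\lambda\le1/N$,
let $v_i$ be the unit vector in the direction of
$e_i-\lambda(e_1+\dots+e_N)$. When $\lambda<1/N$, the $v_i$ are linearly
independent and lie in $M$.

For each five-element set $I$ of indices, let $m_I$ be the unit vector in
the direction of $\sum_{i\in I}v_i$. Take as faces all the totally geodesic
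triangles $m_Iv_iv_j$ with $\{i,j\}\subset I$. When $\lambda<1/N$ their
interiors are disjoint, as one sees from the coefficients of a point with
respect to the $v_i$. Along a side of a triangle, the outer conormal is a
constant vector, orthogonal to both endpoints of the side. Call the sum of
the conormals along an edge the {\em force} on that edge.

The force on $m_Iv_i$ lies in the span of $\{v_k:k\in I\}$, and it is fixed
by the permutations of $I\setminus\{i\}$. It is therefore a combination of
$m_I$ and $v_i$, and so it vanishes. The force $\nu_{ij}$ on $v_iv_j$ is
fixed by the permutations of the other $N-2$ indices. At $\lambda=1/N$ the
triangles are still non-degenerate, and $\sum_kv_k=0$. For that value,
$\nu_{ij}$ is a combination of $v_i$ and $v_j$, and it also vanishes. We may
thus fix $\lambda<1/N$ so that $|\nu_{ij}|\le1$ for all $i,j$.

Now attach to $v_1v_2$ two thin triangles in $M$, with outer conormals
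\[
-\tfrac12\nu_{12}\pm\big(1-\tfrac14|\nu_{12}|^2\big)^{1/2}e_0 .
\]
They meet the other faces only along $v_1v_2$, and they cancel the force
there. Let $\Sigma$ be the union of all the triangles. Let $\Gamma$ consist
of the four new sides together with all the edges $v_iv_j$ other than
$v_1v_2$. By the divergence theorem on each face, $\Sigma\in\SG$ is strongly
stationary with respect to $\Gamma$.

The graph $\Gamma$ has $\binom N2+3$ edges, all geodesic. Each edge
contributes at most $\pi$ to $\tc(\Gamma)$. The cone over it from any point
of $M$ is a spherical triangle of area at most $2\pi$. On the other hand,
$\binom{N-2}3+2$ faces meet at the midpoint $p$ of $v_1v_2$, which is not on
$\Gamma$. Since $N\ge17$,
\[
2\pi\Theta_\Sigma(p)=\pi\Big[\binom{N-2}3+2\Big]
>3\pi\Big[\binom N2+3\Big]\ge\tc(\Gamma)+\Acalh(\Gamma).
\]

Finally, $\langle v_i,v_j\rangle=O(1/N)$ for $i\ne j$, and each of the
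original faces consists of non-negative combinations of only five of the
$v_i$. If the two added triangles are thin enough, then
${\rm diam}\,\Sigma\le\pi/2+O(1/N)$. Hence no radius larger than
$\pi/(2\kappa)$ is admissible in all dimensions.
\end{exa}

The graph in this example has many edges and is not claimed to satisfy the
hypotheses of Theorem \ref{curvreg}. We do not decide whether that theorem
remains true for surfaces of larger diameter when $K>0$.

\end{document}
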